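\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wW}{\widetilde W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Gelfand pairs, buildings, and $C^*$-completions]{Gelfand pairs, Euclidean buildings, and $C^*$-completions of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

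\begin{abstract}
For a Gelfand pair $(G,U)$ with $U$ compact open there is a canonical surjection from $C^*(L^1(G,U))$ onto the corner of $C^*(G)$ determined by $U$. Larsen and Palma showed that it is not injective for simple $\mathfrak p$-adic groups of rank at least $2$ with a good maximal compact subgroup. We decide injectivity for every Gelfand pair in which $G$ is compactly generated and $U$ is maximal compact, with no algebraic or geometric assumption on $G$. For arbitrary $U$ we show that the map is injective if $G$ is amenable, and is not injective if $G$ has a noncompact closed subgroup with property (T). The main step is a structure theorem: a compactly generated group with an open Gelfand subgroup acts properly and cocompactly on a product of a Euclidean space, trees and Bruhat--Tits buildings.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra $\h(G,U)$ of a locally compact group $G$ and a compact open subgroup $U$ has several natural $C^*$-completions, and their comparison has been of interest since the work of Bost and Connes \cite{BC}. Hall \cite{hall} found that a universal completion need not exist. Two others are always available: the enveloping $C^*$-algebra of $L^1(G,U)$, and the corner of $C^*(G)$ given by the characteristic function $p_0$ of $U$. They were studied by Tzanev \cite{tzanev} and by Kaliszewski, Landstad and Quigg \cite{KLQ}, who asked when the canonical surjection
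\[
\Pi:C^*(L^1(G,U))\longrightarrow p_0C^*(G)p_0
\]
fails to be injective.

Palma \cite{palma} proved that $\Pi$ is injective when $G$ has subexponential growth, and that it is not injective for $(\mathrm{SL}_2(\mathbb Q_p),\mathrm{SL}_2(\ZZ_p))$. Larsen and Palma \cite{LP} translated the question, for Gelfand pairs, into one about spherical functions. Using Satake's parametrisation and property (T), they showed that $\Pi$ is not injective for simple algebraic groups of rank at least $2$ over a $\mathfrak p$-adic field with a good maximal compact subgroup. As far as we know, theirs is still the most general negative result for Gelfand pairs. Related questions for chamber stabilisers in buildings are treated in \cite{CLT}.

Here we consider arbitrary Gelfand pairs with $U$ compact open. We show that $\Pi$ is injective whenever $G$ is amenable (Theorem~\ref{thm:amenable}), and never when $G$ has a noncompact closed subgroup with property (T) (Theorem~\ref{thm:T}). The second statement already contains the theorem of \cite{LP}.

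Our main result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition when $G$ is compactly generated and $U$ is maximal compact. Such a group acts properly and cocompactly on a product $\RR^k\times X_1\times\dots\times X_r$ of a Euclidean space and irreducible Euclidean buildings. Let $\Lambda$ and $\wW$ be the translation lattice and the point group which $G$ induces on a maximal flat. Then $\Pi$ is injective if and only if every $X_i$ is a tree and
\[
2\eps_i\in(1-w)\Lambda
\]
whenever $w\in\wW$ has a $(-1)$-eigenvector with a nonzero component in $X_i$. Here $\eps_i$ is the translation by one edge of $X_i$. For $k=0$ the condition says that $G$ permutes the trees through a group of odd order, and that the subgroup preserving each tree is transitive on the vertices of the product. If $U$ is not maximal, the condition is still necessary but no longer sufficient (Remark~\ref{rem:nonmax}). We do not classify that case, nor that of nonamenable groups which are not compactly generated.

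The existence of the action just mentioned is Theorem~\ref{thm:structure}, and its proof takes up most of the paper. Monod \cite{Mon20} proved that every Gelfand pair has an Iwasawa decomposition $G=UP$ with $P$ amenable. Using \cite{CM}, he classified the pairs which are \emph{assumed} to act cocompactly on a geodesically complete locally compact CAT(0) space; for buildings see also \cite{CC}. Consequences of the Iwasawa decomposition are developed in \cite{CW,WY}. In \cite{Mon26} Monod treats discrete Gelfand pairs and names the nondiscrete totally disconnected groups as the main remaining difficulty. Theorem~\ref{thm:structure} shows that, for compactly generated groups with $U$ open, the CAT(0) assumption can be dropped.

The starting point is that commutativity of $\h(G,U)$ forces every parabolic subgroup, in the sense of Willis's theory, to be cocompact. This allows an induction over Levi subgroups which ends with a BN-pair. Several devices are borrowed. Limits of conjugates of a subgroup are used as in \cite{GR}, the induction on the degree of a Cayley--Abels graph as in \cite{RW}, and a shadowing argument comes from \cite{CRW}. The BN-pair axioms are checked in the classical way for root data. The spherical functions in Section~\ref{sec:T} are those of \cite{Mon20,CW}, and we use them to approximate the trivial representation, following the strategy of \cite{LP}. Two lemmas on tidy subgroups are deferred to Appendix~\ref{app}.

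\section{Generalities about spherical functions and contraction groups}

Throughout, a \emph{Gelfand pair} $(G,U)$ consists of a locally compact group and a compact \emph{open} subgroup such that $\h(G,U)$ is commutative. Then $G$ is unimodular. A \emph{spherical function} is a $U$-biinvariant function $\omega$ with $\omega(1)=1$ and $\int_U\omega(gug')\,du=\omega(g)\omega(g')$. These functions correspond to the characters of $\h(G,U)$. We call $\omega$ \emph{$*$-spherical} if $\omega(g^{-1})=\overline{\omega(g)}$ for all $g$.

\begin{thm}[{\cite[Theorem 3.1]{LP}}]\label{thm:LP}
For a Gelfand pair, $\Pi$ is injective if and only if every bounded $*$-spherical function is positive definite.
\end{thm}

If $U'\supset U$ is compact, then $\h(G,U')$ is the quotient of $\h(G,U)$ cut out by an idempotent. So spherical functions for $U'$ are spherical for $U$, and injectivity for $U$ implies injectivity for $U'$. Factoring out $\bigcap_g gUg^{-1}$ does not change the spherical functions. A compactly generated $G$ may therefore be taken totally disconnected and second countable.

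Let $G$ be a totally disconnected, locally compact, second countable group. A subset is \emph{bounded} if it is relatively compact. For $g\in G$ put
\begin{gather*}
P_g=\{x:(g^{-n}xg^n)_{n\ge0}\text{ is bounded}\},\qquad C_g=\{x:g^{-n}xg^n\to1\},\\
L_g=P_g\cap P_{g^{-1}},\qquad N_g=\overline{C_g},\qquad K_g=N_g\cap L_g .
\end{gather*}
These groups are unchanged when $g$ is replaced by a positive power. We use the following results of \cite{W94,BW}. They also hold for automorphisms, hence inside any closed subgroup normalised by $g$.

\smallskip\noindent
(T1) The groups $P_g$ and $L_g$ are closed, $C_g$ is normal in $P_g$, and $P_g=L_gC_g$.

\smallskip\noindent
(T2) There are compact open subgroups $V$, called \emph{tidy} for $g$, with the following properties. If $V_\pm=\bigcap_{n\ge0}g^{\pm n}Vg^{\mp n}$ and $V_0=V_+\cap V_-$, then $V=V_+V_-$ and $V_\pm=V\cap P_{g^{\pm1}}$. The groups $V_{\pm\pm}=\bigcup_{n\ge0}g^{\pm n}V_\pm g^{\mp n}$ are closed and equal to $V_0C_{g^{\pm1}}$. The \emph{scale}
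\[
s(g)=[gVg^{-1}:V\cap gVg^{-1}]=[gV_+g^{-1}:V_+]
\]
does not depend on $V$. If $G$ is unimodular, then $s(g)=s(g^{-1})$.

\smallskip\noindent
(T3) Finite intersections of tidy subgroups are tidy, and the intersection of all of them is $K_g=K_{g^{-1}}$. Moreover $N_g=K_gC_g$.

\smallskip
Thus $K_g$ is compact and normal in $L_g$, and the group $\overline L_g=L_g/K_g$ is identified with both $P_g/N_g$ and $P_{g^{-1}}/N_{g^{-1}}$. The compact groups
\begin{equation}\label{eq:filtration}
N_g^j=g^j(N_g\cap V)g^{-j}\qquad(j\in\ZZ)
\end{equation}
are open in $N_g$ and increase with $j$. Their union is $N_g$ and their intersection is $K_g$. In particular $N_g$ is amenable. By (T2), $P_g$ is open if and only if $N_{g^{-1}}$ is compact. An open normal subgroup contains every $N_g$.

We also need the theory of flat groups, see \cite[\S4]{SW}, \cite[\S6]{W04} and \cite{W25}.

\smallskip\noindent
(T4) Let $A\le G$ have a compact normal subgroup $M$ with $A/M\cong\ZZ^d$. Then some $V$ is tidy for all elements of $A$. There are finitely many nonzero homomorphisms $\beta_j:A\to\ZZ$ and numbers $\kappa_j>0$ such that $\log s(b)=\sum_j\kappa_j\max(\beta_j(b),0)$ for all $b\in A$.

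\section{Parabolic subgroups of a Gelfand pair}

We work with a consequence of the Gelfand property which passes to the groups $L_g$.

\begin{df}
A totally disconnected, locally compact, second countable group $G$ is \emph{balanced} if there are compact open subgroups $U_1,U_2$ and compact symmetric generating sets $S_i=U_iS_iU_i\supset U_i$ such that
\begin{equation}\label{eq:bal}
S_1gU_2=U_1gS_2\qquad\text{for all }g\in G.
\end{equation}
The least possible value of $|S_1/U_1|$ is the \emph{degree} of $G$.
\end{df}

A compactly generated Gelfand pair gives a balanced group with $U_1=U_2=U$: compare the supports of $\chi_S*\chi_{UgU}$ and $\chi_{UgU}*\chi_S$. Condition \eqref{eq:bal} is symmetric in the two indices, as one sees by taking inverses. It implies $S_1^mgU_2=U_1gS_2^m$ for all $m$, and it passes to quotients and to extensions by compact groups. We regard $G/U_1$ as a connected, locally finite graph in which $xU_1$ is joined to the points of $xS_1/U_1$.

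\begin{lemma}\label{lem:degree}
Let $P$ be a closed subgroup with $G=U_1P$, and let $N$ be a closed normal subgroup of $P$. Then $S_1\cap P$ generates $P$, and its image in $P/N$ consists of at most $|S_1/U_1|$ cosets of the image of $U_1\cap P$. If equality holds, then $N\cap U_1$ is normal in $P$.
\end{lemma}

\begin{proof}
The first two claims hold because $P$ is transitive on the connected graph $G/U_1$. Suppose that $x^{-1}nx\notin U_1$ for some $x\in S_1\cap P$ and $n\in N\cap U_1$. Then $x$ and $nx$ lie in different cosets of $U_1$ and have the same image in $P/N$, so the inequality is strict.
\end{proof}

\begin{prop}\label{prop:levi}
Let $G$ be balanced and $g\in G$. Then $G=U_1P_g$, and $L_g$ is balanced. If $N_g$ is not compact, then $L_g$ has smaller degree than $G$.
\end{prop}

\begin{proof}
Put $g_k=g^{k!}$. For $x\in S_1^m$ write $xg_k=u_kg_kt_k$ with $u_k\in U_1$ and $t_k\in S_2^m$, so that $g_k^{-1}(u_k^{-1}x)g_k=t_k$. Pass to a subsequence along which $u_k\to u$ and $t_k$ converges. Lemma~\ref{lem:closing} gives $u^{-1}x\in P_g$. Hence $G=U_1P_g$, and by symmetry $G=U_2P_{g^{-1}}$.

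Let $\pi:P_g\to\overline L_g$ and $\pi':P_{g^{-1}}\to\overline L_g$ be the quotient maps. Put
\begin{align*}
\overline U_1&=\pi(U_1\cap P_g),&\overline S_1&=\pi(S_1\cap P_g),\\
\overline U_2&=\pi'(U_2\cap P_{g^{-1}}),&\overline S_2&=\pi'(S_2\cap P_{g^{-1}}).
\end{align*}
Both $\overline S_i$ generate $\overline L_g$ by Lemma~\ref{lem:degree}. Given $x\in S_1\cap P_g$ and $\ell\in L_g$, write $xg_k\ell=u_kg_k\ell t_k$ with $u_k\in U_1$ and $t_k\in S_2$. Then $g_k^{-1}(u_k^{-1}x)g_k=\ell t_k\ell^{-1}$. If $(u,t)$ is a limit point of $(u_k,t_k)$, Lemma~\ref{lem:closing} gives
\[
u\in P_g,\qquad t\in P_{g^{-1}},\qquad \pi(x)\pi(\ell)=\pi(u)\pi(\ell)\pi'(t).
\]
Thus $\overline S_1\pi(\ell)\overline U_2\subset\overline U_1\pi(\ell)\overline S_2$, and the reverse inclusion follows by symmetry. So $\overline L_g$ and $L_g$ are balanced.

If the degree does not drop, then $N_g\cap U_1$ is normalised by $g$, by Lemma~\ref{lem:degree}. Being open in $N_g$, it then contains $C_g$, and so $N_g$ is compact.
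\end{proof}

\begin{lemma}\label{lem:finite}
If $G$ is balanced, then $P_g$ has finite index in every closed amenable subgroup $Q$ containing it.
\end{lemma}

\begin{proof}
The compact space $Q/P_g$ has a $Q$-invariant probability measure, which has full support. Let $V$ be tidy for $g$, and let $E$ be the intersection of $Q/P_g$ with $VP_g/P_g=V_-P_g/P_g$. This set is compact and open, $gE\subset E$, and $\bigcap_ng^nE$ is the base point. The open set $E\setminus gE$ is null, hence empty. So the base point is isolated and $Q/P_g$ is finite.
\end{proof}

\begin{prop}\label{prop:amenable}
For a balanced group $G$ the following are equivalent:

\textnormal{(a)} $G$ is amenable.

\textnormal{(b)} $N_g$ is compact for every $g\in G$.

\textnormal{(c)} $G$ has a compact open normal subgroup with finitely generated, virtually abelian quotient.
\end{prop}

\begin{proof}
Clearly (c) implies (a). If (a) holds, then every $P_g$ is open by Lemma~\ref{lem:finite}, which gives (b).

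Assume (b). Then every $P_g$ is open and of finite index, and this property passes to quotients. Replace $G$ by a quotient by a compact normal subgroup which has the least possible degree and is faithful on $X=G/U_1$. By Lemma~\ref{lem:degree}, every compact normal subgroup now acts freely on $X$. We show that $G$ is discrete.

Suppose it is not. Let $o$ be the base vertex, and for $y\in G$ let $F_y$ be the finite subset $yU_2U_1/U_1$ of $X$. We have $d(xU_1,F_y)\le m$ if and only if $x^{-1}y\in S_1^mU_2=U_1S_2^m$. Hence
\begin{equation}\label{eq:lip}
|d(\cdot,F_{yt})-d(\cdot,F_y)|\le1\qquad\text{for }t\in S_2 .
\end{equation}
Let $\mathcal B$ be the compact set of pointwise limits of the functions $d(\cdot,F_y)-d(o,F_y)$ as $y\to\infty$ in $G$.

For every $m$, some nontrivial element fixes the $m$-neighbourhood of $F_1$ pointwise. Take a vertex which this element moves and which is nearest to $F_1$, and translate it to $o$. We obtain $y_m\to\infty$ and $n_m\in G$ such that $n_m$ moves $o$ but fixes all vertices closer to $F_{y_m}$ than $o$ is. The $n_m$ are bounded, since each fixes a neighbour of $o$. In the limit we obtain $f\in\mathcal B$ and $n\in G$ such that $no\ne o$ and $n$ fixes $\{f<0\}$ pointwise. This remains true when $f$ is increased, so by Zorn's lemma we may take $f$ maximal in $\mathcal B$ for the pointwise order.

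Let $f$ be the limit along a sequence $(y_j)$, and choose $x\in S_1$ with $f(xo)=-1$. By \eqref{eq:bal} we can write $x^{-1}y_j=u_jy_jt_j$ with $u_j\in U_1$ and $t_j\in S_2$. Let $\gamma$ be a limit point of $(xu_j)$. Since $(xu_j)^{-1}y_j=y_jt_j$, inequality \eqref{eq:lip} gives $f\circ\gamma+1\ge f$. As $f(\gamma o)=-1$, the left side belongs to $\mathcal B$. By maximality,
\[
f\circ\gamma=f-1 .
\]
So $\gamma^{-j}n\gamma^j$ fixes any given vertex for large $j$, that is, $n\in C_\gamma$.

The normal core $P_0$ of $P_\gamma$ is open, so it contains $N_\gamma$, which is compact because $P_{\gamma^{-1}}$ is open. The finitely many conjugates of $N_\gamma$ are compact normal subgroups of $P_0$. Their product is a compact normal subgroup of $G$ containing $n$. But $n\ne1$ fixes a vertex, a contradiction.

Thus $G$ is discrete. Let $x\in S_1^m$. By \eqref{eq:bal}, $G$ is covered by the finitely many sets $\{y:y^{-1}u^{-1}xy=t\}$ with $u\in U_1$ and $t\in S_2^m$. Each nonempty one is a coset of the centraliser of $u^{-1}x$. By Neumann's lemma \cite{Neu}, one of these centralisers has finite index. Hence $G=U_1F$, where $F$ is the subgroup of elements with finite conjugacy class. Being of finite index, $F$ is finitely generated, so its centre has finite index. This proves (c).
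\end{proof}

\begin{thm}\label{thm:amenable}
If $(G,U)$ is a Gelfand pair and $G$ is amenable, then $\Pi$ is an isomorphism.
\end{thm}

\begin{proof}
Let $\omega$ be a bounded $*$-spherical function, and let $G'\supset U$ be a compactly generated subgroup. By Proposition~\ref{prop:amenable}, $G'$ has polynomial growth. So the canonical surjection for $(G',U)$ is injective by \cite{palma}, and $\omega|_{G'}$ is positive definite by Theorem~\ref{thm:LP}. As $G'$ is arbitrary, $\omega$ is positive definite, and Theorem~\ref{thm:LP} applies again.
\end{proof}

\begin{prop}\label{prop:regular}
Every balanced group contains an element $a$ such that $P_a$ is amenable.
\end{prop}

\begin{proof}
We use induction on the degree. If $G$ is amenable, take $a=1$. Otherwise some $N_g$ is noncompact. By Proposition~\ref{prop:levi} and induction, there is $h\in L_g$ such that $L_g\cap P_h$ is amenable, and this group is cocompact in $L_g$. By Lemma~\ref{lem:perturb} we can choose $a=hg^n$ so that $L_g\cap P_a$ is conjugate to $L_g\cap P_h$ in $L_g$, and $(L_g\cap P_a)N_g$ is an open subgroup of $P_a$. This subgroup is amenable. It is cocompact in $P_g$, hence in $G$, so it has finite index in $P_a$.
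\end{proof}

\section{The building of a Gelfand pair}\label{sec:building}

In this section $(G,U)$ is a Gelfand pair, and $G$ is compactly generated, totally disconnected and second countable. We refer to \cite{AB} for buildings and BN-pairs.

Take $a$ as in Proposition~\ref{prop:regular}. By Propositions~\ref{prop:levi} and~\ref{prop:amenable}, $L_a$ has a compact open normal subgroup $K$ with finitely generated, virtually abelian quotient. Let $A$ consist of the elements of $L_a$ whose conjugacy class in $L_a$ is bounded. Then $A$ has finite index in $L_a$, and it has a compact open characteristic subgroup $M$ such that $\Lambda=A/M$ is free abelian of finite rank. After replacing $a$ by a power, we have $a\in A$. Furthermore
\begin{equation}\label{eq:A}
A=\bigcap_{b\in A}L_b .
\end{equation}
Indeed, $A\subset L_b$ because $A/M$ is abelian. Conversely, an element of the intersection lies in $L_a$ and commutes modulo $K$ with a power of each $b\in A$. So its centraliser in $L_a/K$ has finite index.

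Let $\cN$ be the normaliser of $A$, and put $\fa=\Lambda\otimes\RR$. We say that $b\in A$ lies in a subset of $\fa$ if its image does. Three observations will be used repeatedly.
\begin{itemize}
\item An element which commensurates $A$ lies in $\cN$. This follows from \eqref{eq:A}, since $L_{b^n}=L_b$.
\item An element $x\in\cN\cap P_b$ fixes the image of $b$ in $\fa$, since the elements $b^{-n}xb^nx^{-1}$ of $A$ are bounded.
\item By \eqref{eq:A}, the group $\wW=\cN/A$ acts faithfully on $\fa$.
\end{itemize}

Fix $V$ and the $\beta_j$ as in (T4). The kernels of the $\beta_j$ in $\fa$ are called \emph{walls}. They divide $\fa$ into \emph{faces}, and those of codimension $0$ and $1$ are the \emph{chambers} and \emph{panels}. An element of $A$ is \emph{regular} if it lies in a chamber. The function $\log s$ is linear on the closure of each face and is not linear across any wall. Hence $\cN$ permutes the walls.

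\begin{lemma}\label{lem:faces}
Let $b,c\in A$, and let $F$ be the face containing $c$.

\textnormal{(i)} If $b$ lies in $\overline F$, then $V\cap P_c\subset V\cap P_b$.

\textnormal{(ii)} If $b$ lies in the span of $F$, then $b$ normalises $V\cap L_c$. In particular $V\cap L_c\subset L_b$.

\textnormal{(iii)} If $c$ is regular, then $A$ is open and of finite index in $L_c$. The group $B_c=AC_c=\langle A,V\cap P_c\rangle$ depends only on $F$, it is open and of finite index in $P_c$, and $B_c\cap L_c=B_c\cap\cN=A$.
\end{lemma}

\begin{proof}
(i) For large $n$ the element $b^{-1}c^n$ lies in $F$, so $s(c^n)=s(b)s(b^{-1}c^n)$. With $V'=bVb^{-1}$ and $V''=c^nVc^{-n}$, this says that the ends of the chain
\[
[V:V\cap V'']\le[V:V\cap V'\cap V'']\le[V:V\cap V']\,[V':V'\cap V'']
\]
are equal. Hence $V\cap P_c\subset V\cap V''\subset bVb^{-1}$. The same applies to all positive powers of $b$.

(ii) If $b$ lies in $F$, then $V\cap L_c=V\cap L_b$ by (i), and $b$ normalises this group. Such elements generate all elements of $A$ in the span of $F$.

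(iii) By (ii) and \eqref{eq:A} we have $V\cap L_c\subset A$, so $A$ is open in $L_c$. The groups $L_c\cap P_{a^{\pm1}}$ contain $A$ and are cocompact in the balanced group $L_c$, so they have finite index. Hence so do $L_c\cap L_a$ and $A$. The two descriptions of $B_c$ agree by (T2), and the second depends only on $F$ by (i). Next, $B_c\cap L_c=A$ because $C_c\cap L_c\subset K_c\subset V\cap L_c$. Finally, an element of $B_c\cap\cN$ fixes $F$ pointwise, so it lies in $A$.
\end{proof}

For a wall $H$, let $A_H$ be the group of elements of $A$ lying in $H$, and put $L_H=\bigcap_{b\in A_H}L_b$. Let $\alpha$ and $-\alpha$ be the open half-spaces bounded by $H$.

\begin{lemma}\label{lem:rankone}
\textnormal{(i)} The group $B_\alpha=B_c\cap L_H$ is the same for all regular $c$ in $\alpha$, and it is cocompact in $L_H$. For every $b$ in $\alpha$ we have $B_\alpha\subset P_b$ and $B_\alpha\cap L_b=A$.

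\textnormal{(ii)} Let $c$ be regular in $\alpha$, and let $b$ lie in a panel of its chamber contained in $H$. Then $N_b\subset B_c=C_bB_\alpha$.

\textnormal{(iii)} The group $B_\alpha$ is not unimodular. There is $r_H\in\cN\cap L_H$ acting on $\fa$ as a reflection in $H$, and $L_H=B_\alpha\sqcup B_\alpha r_HB_\alpha$.
\end{lemma}

\begin{proof}
(i) Let $b_0$ lie in a panel in $H$. By Lemma~\ref{lem:faces}(ii), the group $V_H=V\cap L_H$ equals $V\cap L_{b_0}$ and is normalised by $A_H$. So $L_H$ is open in the balanced group $L_{b_0}$. Since $B_c\cap L_{b_0}$ is cocompact in $L_{b_0}$, the group $B_c\cap L_H$ is cocompact in $L_H$.

Let $b,b'$ lie in $\alpha$. The group $V_H\cap P_b$ is normalised by $A_H$, and conjugation by $b^{-1}$ maps it into itself. A positive power of $b'$ equals a positive power of $b$ modulo $A_H$, so $V_H\cap P_b\subset P_{b'}$. Thus $V_\alpha=V_H\cap P_b$ does not depend on $b$. If $t$ lies in $\alpha$ and generates $A/A_H$, then
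\[
B_c\cap L_H=A\cdot\bigcup_{n\ge0}t^nV_\alpha t^{-n}.
\]
The remaining claims follow, because $V_\alpha\cap L_b\subset V_\alpha\cap V_{-\alpha}\subset V\cap L_c\subset A$.

(ii) The element $cb^n$ lies in the chamber of $c$. By Lemma~\ref{lem:perturb}(i), for large $n$ each element of $N_b$ is conjugated into $V\cap P_c$ by a power of $cb^n$. Hence $N_b\subset B_c$. By Lemma~\ref{lem:faces}(i) and (T2) we have $V\cap P_c\subset V\cap P_b\subset C_bV_H$. So $B_c=C_bB_\alpha$.

(iii) Put $O=A_HV_H$. The group $A_H$ has finite orbits on $L_H/V_H$ under conjugation. This is true for each cyclic subgroup and for $M$, and $A_H$ is a product of finitely many of these. So $O$ is an open commensurated subgroup of $L_H$. As $L_H$ is compactly generated, $L_H/O$ is the vertex set of a connected, locally finite graph $\Gamma$ on which $L_H$ acts.

The group $B_\alpha$ has finitely many orbits on $\Gamma$, and $O\cap B_\alpha=A_HV_\alpha$. It is the ascending HNN extension of $A_HV_\alpha$ with stable letter $t$. Hence $\Gamma$ is $B_\alpha$-equivariantly quasi-isometric to the Bass--Serre tree of this extension, which has valency $q_\alpha+1$, where $q_\alpha=[V_\alpha:t^{-1}V_\alpha t]$. Let $\Omega$ be the space of ends of $\Gamma$, and let $\eta_\pm=\lim_nt^{\pm n}O$. In the tree one sees that $B_\alpha$ fixes $\eta_+$ and is transitive on the other ends. The stabiliser of $\eta_-$ in $V_\alpha$ is $\bigcap_{n\ge0}t^{-n}V_\alpha t^n\subset A$. The same holds with all signs reversed.

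Suppose that $q_\alpha=q_{-\alpha}=1$. Then $B_\alpha=B_{-\alpha}=A$ by (i). By (ii), two chambers adjacent along $H$ have the same group $B_c$. On both of them $s$ is then the modulus of conjugation on $B_c$, so $\log s$ is linear across $H$, which is false. Therefore $\Omega$ is infinite and $q_{\pm\alpha}\ge2$. In particular $B_\alpha$ is not unimodular, and $L_H$ is $2$-transitive on $\Omega$.

By (T2) applied in $L_H$, the set $V_{-\alpha}V_\alpha$ is a neighbourhood of $1$ in $L_H$. Its elements which fix $\eta_+$ lie in $B_\alpha$. So $B_\alpha$ is open and cocompact, hence of finite index, in the stabiliser of $\eta_+$. The same holds for $B_{-\alpha}$ and $\eta_-$. Consequently $A=B_\alpha\cap B_{-\alpha}$ has finite index in the stabiliser $J$ of $\{\eta_+,\eta_-\}$, and $J\subset\cN$.

An element of $J$ acts on $\fa$ with finite order and fixes $H$ pointwise. If it fixes $\eta_+$, it preserves $\alpha$, so it acts trivially and lies in $A$. If it exchanges $\eta_+$ and $\eta_-$, it acts as a reflection. Hence the stabiliser of $\eta_+$ is exactly $B_\alpha$, and $2$-transitivity gives the decomposition.
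\end{proof}

Let $W\le\wW$ be generated by the $r_H$, and let $\cN^\circ$ be its preimage in $\cN$. Fix a regular $c$, and put $B=B_c$ and $G^\circ=\langle A,V\rangle$.

\begin{prop}\label{prop:BN}
The group $\wW$ is finite, and $(B,\cN^\circ)$ is a BN-pair in $G^\circ$ with Weyl group $W$. The group $G^\circ$ is open, normal and of finite index in $G$, and $G=G^\circ\cN$.
\end{prop}

\begin{proof}
By \cite[Corollary 1]{Mon20}, the Furstenberg boundary $\partial G$ is a homogeneous space with amenable stabilisers. If a probability measure on $\partial G$ is invariant under a cocompact subgroup, then its orbit is compact, so it is a point mass by strong proximality. Hence $B_c$ and $P_c$ have the same unique fixed point $\xi_c\in\partial G$. By Lemma~\ref{lem:finite}, $B_c$ has finite index in the stabiliser of $\xi_c$.

The stabiliser in $\cN$ of the chamber of $c$ fixes $\xi_c$, and $B_c\cap\cN=A$. So $\wW$ is finite. Thus $W$ is a finite reflection group whose mirrors are the walls. It is simply transitive on the chambers and is generated by the reflections in the walls of the chamber of $c$.

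The group $G^\circ$ is generated by the groups $B_{c'}$ with $c'$ regular, so $\cN$ normalises it. It contains each $L_H=\langle B_\alpha,B_{-\alpha}\rangle$, and so $G^\circ=\langle B,\cN^\circ\rangle$. It is open and cocompact, hence of finite index.

Let $r=r_H$ for a wall $H$ of the chamber of $c$, take $\alpha$ and $b$ as in Lemma~\ref{lem:rankone}(ii), and let $w\in\cN^\circ$. Since $r$ normalises $C_b$, we have $rBw\subset BrB_\alpha w$. If $w$ maps the chamber of $c$ into $\alpha$, then $w^{-1}B_\alpha w\subset B$, and so $rBw\subset BrwB$. Otherwise $rw$ maps that chamber into $\alpha$. As $rB_\alpha r^{-1}\subset L_H$, we then get
\[
rB_\alpha w\subset(B_\alpha\cup B_\alpha r^{-1}B_\alpha)rw\subset BrwB\cup BwB .
\]
Also $rBr^{-1}$ contains $B_{-\alpha}$, which is not contained in $B$. These are the axioms of a BN-pair.

The normal core of $G^\circ$ has finitely many open orbits on $\partial G$, and $G$ permutes them. By proximality there is only one. Given $x\in G$, the Bruhat decomposition therefore lets us multiply $x$ on the left by an element of $G^\circ$ so that $x\xi_c=\xi_c$ and $x\xi_{c^{-1}}=\xi_{c'}$ for some regular $c'$. The stabiliser of the pair $(\xi_c,\xi_{c^{-1}})$ is a finite extension of $B_c\cap B_{c^{-1}}=A$, so it has a compact open normal subgroup. Its conjugate by $x$ therefore cannot contain a nonunimodular group $B_\alpha$. So no half-space contains both $c$ and $c'$, which means that their chambers are opposite. Hence $x$ commensurates $A$, and $x\in\cN$.
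\end{proof}

Let $\Delta$ be the spherical building of this BN-pair, with standard apartment $\Sigma$. The group $G$ acts on $\Delta$ by conjugating parabolic subgroups, and the pointwise stabiliser of $\Sigma$ in $G^\circ$ is $A$. Let $\Delta_1,\dots,\Delta_r$ be the irreducible factors of $\Delta$, with Weyl groups $W_1,\dots,W_r$.

\begin{prop}\label{prop:factors}
Each $\Delta_i$ is the boundary of a space $X_i$, which is either a locally finite biregular tree with valencies at least $3$, or the Bruhat--Tits building of a simple algebraic group of rank at least $2$ over a nonarchimedean local field. The action of $G$ on $\Delta$ extends to a continuous action on $X=X_1\times\dots\times X_r$. For each $i$ there is a closed subgroup $S_i\le G^\circ$, topologically generated by subgroups of the groups $N_b$, which is transitive on the chambers of $X_i$ and acts trivially on the other factors.
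\end{prop}

\begin{proof}
For a half-space $\alpha$ put $R_\alpha=B_\alpha\cap\bigcap_bN_b$, where $b$ runs over one element from each chamber and each panel inside $\alpha$. We claim that $B_\alpha=R_\alpha A$. Let $D\le B_\alpha$ be closed and normalised by $A$, with $B_\alpha=DA$, and let $b$ lie in $\alpha$. By (T1) and Lemma~\ref{lem:rankone}(i) we have $D=(D\cap C_b)(D\cap A)$. So $D\cap N_b$ has the same properties as $D$. Starting from $D=B_\alpha$, we obtain the claim in finitely many steps.

Let $b$ lie in a panel contained in a wall $H'$. By Lemma~\ref{lem:rankone}, the stabiliser of that panel of $\Sigma$ in $G^\circ$ is $C_bL_{H'}$. The group $N_b$ is normal in it and fixes one chamber through the panel, so it fixes them all. Hence $R_\alpha$ fixes every chamber of $\Delta$ which has a panel in the interior of the root $\alpha$. By the claim, $R_\alpha$ is transitive on the chambers through a boundary panel of $\alpha$, other than the one in $\alpha$.

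It follows that each $\Delta_i$ of rank at least $2$ is Moufang, and that its root groups are the images of the $R_\alpha$ belonging to $W_i$. Let $S_i$, in any rank, be the closed subgroup generated by these $R_\alpha$. For $j\ne i$, such an $R_\alpha$ fixes an apartment of $\Delta_j$ and all adjacent chambers. By Tits' rigidity theorem \cite[4.1.1]{tits} it acts trivially on $\Delta_j$, and so does $S_i$. Let $G_i$ be the stabiliser of the factor $\Delta_i$ in $G$.

Suppose that $\Delta_i$ has rank at least $2$. Each minimal parabolic subgroup $L_HB$ is compact modulo $B$. Hence so is each standard parabolic subgroup, which is therefore closed. So $\Delta_i$ is an infinite, compact, totally disconnected, irreducible Moufang building on which $G_i$ acts continuously. By the main results of \cite{GKVW}, such a building, with its topology, is the boundary of a locally finite Bruhat--Tits building $X_i$, and its continuous automorphisms extend uniquely to $X_i$. The resulting homomorphism $G_i\to\Aut(X_i)$ is Borel, hence continuous. The group generated by the root groups is transitive on the chambers of $X_i$.

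Suppose that $\Delta_i$ has rank one, with wall $H$. Then $\Delta_i=L_H/B_\alpha=\Omega$ in the notation of the proof of Lemma~\ref{lem:rankone}. Let $\widetilde L$ be generated by $L_H$ and the stabiliser of $H$ in $\cN$. It is a finite extension of $L_H$ and commensurates $O$. The closure of its image in the permutation group of $\widetilde L/O$ is a nonelementary hyperbolic locally compact group, and it is $2$-transitive on its boundary $\Omega$. By \cite[Theorem 8.1]{CCMT}, such a totally disconnected group acts properly and edge-transitively on a locally finite tree $X_i$ with the same boundary. We erase any vertices of valency $2$.

The group $G^\circ$ is generated by $B=C_bB_\alpha$, by $L_H$, and by the groups $L_{H'}=\langle A,R_{\pm\alpha'}\rangle$ with $H'\ne H$. Each of these acts on $\Delta_i$ through $L_H$. So $G_i$ and $\widetilde L$ have the same image in the permutation group of $\Delta_i$. By the open mapping theorem we get a continuous homomorphism $G_i\to\Aut(X_i)$. The group $S_i$ is $2$-transitive on the ends of $X_i$, hence transitive on its edges by \cite[Lemma 3.1.1]{BM}.

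Finally, choose one factor in each $G$-orbit and transport $X_i$ to the other factors in the orbit. This gives the action of $G$ on $X$.
\end{proof}

\begin{thm}\label{thm:structure}
Let $(G,U)$ be a Gelfand pair with $G$ compactly generated. Then $G$ acts continuously, properly and cocompactly by isometries on
\[
Z=\RR^k\times X_1\times\dots\times X_r ,
\]
where the $X_i$ are the trees and Bruhat--Tits buildings of Proposition~\ref{prop:factors}. The group $S_i$ acts only on $X_i$, and it preserves the types of the vertices. The group $\cN$ is the stabiliser of a maximal flat $\bA\subset Z$, on which it acts with translation lattice $\Lambda$ and point group $\wW$.
\end{thm}

\begin{proof}
Let $\bA_X$ be the apartment of $X$ with boundary $\Sigma$. The group $A$ acts on it by translations, through a $W$-equivariant linear map $\tau$ defined on $\fa$. Every factor receives a nonzero translation: from $S_i$ in higher rank, and from the element $t$ in rank one. So $\tau$ is onto, and its kernel is the intersection $\fz$ of the walls. Let $A_0$ be the group of elements of $A$ lying in $\fz$, and put $k=\dim\fz$.

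\smallskip\noindent
\textbf{Claim:} $A_0$ is cocompact in the stabiliser $G_x$ of each $x\in\bA_X$.

Since $G_x$ is open, $G_x\cap B$ is cocompact in it. The Busemann characters of the chamber fixed by $B$ vanish on $C_c$ and on $G_x\cap B$. Hence $G_x\cap B=A_0(G_x\cap C_c)$, and it suffices to show that $G_x\cap N_c$ is compact.

If it is not, it contains elements $d_n\in N_c^{j_n}\setminus N_c^{j_n-1}$ with $j_n\to\infty$, in the notation \eqref{eq:filtration}. The conjugates $c^{-j_n}d_nc^{j_n}$ have a limit point $d\in N_c^0\setminus N_c^{-1}$. They fix $c^{-j_n}x$ and move $x$ by a bounded amount. By convexity, $d$ moves the points $c^{-j}x$, $j\ge0$, by a bounded amount. So $d$ fixes their limit at infinity, which is a regular point fixed by $B_{c^{-1}}$. Hence $d\in N_c\cap B_{c^{-1}}\subset K_c\subset N_c^{-1}$, a contradiction. This proves the claim.

\smallskip
The elements of $A_0$ have scale $1$, so they normalise $V$. Put $O_0=VA_0$, and let $z:O_0\to\fz$ be the homomorphism which is trivial on $V$ and natural on $A_0$. By the claim, $O_0$ is commensurate with every $G_x$. The elements $g$ such that $z(g^{-1}\cdot g)$ and $z$ agree on a finite index subgroup of $O_0$ form a group. It contains $V$ and $A$, hence $G^\circ$.

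Let $G^1$ be the subgroup of $G^\circ$ preserving the types of the vertices of each $X_i$. It is open, normal and of finite index in $G$. So it contains every $N_b$ and every $S_i$, and we have $G^\circ=G^1A$ and $G=G^1\cN$. A closed chamber of $\bA_X$ is a strict fundamental domain for $G^1$ on the simply connected complex $X$. Hence $G^1$ is the direct limit of the stabilisers $J$ of the faces of this chamber \cite[II.12.21]{BH}.

On a finite index normal subgroup of $J$, the map $z$ is defined and $J$-invariant. It therefore extends uniquely to a homomorphism $J\to\fz$. By uniqueness these extensions are compatible, and they give a continuous homomorphism $z:G^1\to\fz$. By the claim, it is the only one extending $A_0\to\fz$, so it is $\cN$-equivariant.

Let $G$ act linearly on $\fz$ through the finite group $G/G^1=\cN/(\cN\cap G^1)$. Since $H^1(G,\fz)=H^1(G^1,\fz)^{G/G^1}$, the map $z$ extends to a cocycle on $G$. This gives an affine action on $\fz\cong\RR^k$, which is isometric for a suitable inner product. In it, $G^\circ$ acts by translations, each $S_i$ acts trivially, and each $G_x$ acts properly. So $G$ acts properly on $Z=\fz\times X$.

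The group $\Lambda$ acts on $\bA=\fz\times\bA_X$ as a lattice, and $G\bA=Z$, so the action is cocompact. Finally, the stabiliser of $\bA$ preserves $\Sigma$ and therefore normalises $A$.
\end{proof}

\section{Property (T) and the canonical surjection}\label{sec:T}

In this section $(G,U)$ is any Gelfand pair. By \cite{Mon20} we have $G=UP$ with $P$ closed and amenable. Let $\nu$ be the $U$-invariant probability measure on $G/P$, and put
\[
\omega_t(g)=\int_{G/P}\Bigl(\frac{dg\nu}{d\nu}\Bigr)^t\,d\nu .
\]
This is a spherical function, and $0<\omega_t\le1$ for $0\le t\le1$ by H\"older's inequality.

\begin{lemma}
For $0<t<1$ the function $\omega_t$ is $*$-spherical.
\end{lemma}

\begin{proof}
Let $p=1/t$, and let $f\in\h(G,U)$ be nonnegative. Since $P$ is amenable, Herz's majorisation principle \cite{herz} shows that the norm $n_p(f)$ of left convolution by $f$ on $L^p(G)$ equals the norm of $f$ in the isometric representation on $L^p(G/P)$. The latter operator is a multiple of the projection onto the constants, and so $n_p(f)=\int_Gf\omega_t$.

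For a left $U$-invariant $\xi\in L^p(G)$, put $\xi^\sharp(x)=(\int_U|\xi(xu)|^p\,du)^{1/p}$. Then $\|\xi^\sharp\|_p=\|\xi\|_p$, and $(f*\xi)^\sharp\le f*\xi^\sharp$ by Minkowski's inequality. So $n_p(f)$ can be computed on biinvariant $\xi$. Write $\check\xi(x)=\xi(x^{-1})$; this operation is isometric because $G$ is unimodular. For biinvariant $\xi$, commutativity gives $(f*\xi)^\vee=\check\xi*\check f=\check f*\check\xi$. Hence $n_p(f)=n_p(\check f)$. Taking $f=\chi_{UgU}$, we get $\omega_t(g)=\omega_t(g^{-1})$.
\end{proof}

\begin{thm}\label{thm:T}
Let $(G,U)$ be a Gelfand pair. If $G$ has a noncompact closed subgroup with property \textnormal{(T)}, then $\Pi$ is not injective.
\end{thm}

\begin{proof}
Suppose that $\Pi$ is injective and that the closed subgroup $S$ has property (T). By Theorem~\ref{thm:LP}, the functions $\omega_t$ with $0<t<1$ are positive definite. As $t\to0$ they tend to $1$ uniformly on compact sets, and hence uniformly on $S$ by property (T), see \cite[Proposition 1.1.9]{BdHV}.

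H\"older's inequality gives $\omega_t\le\omega_{1/2}^{2t}$ for $t\le1/2$. So $\inf_S\omega_{1/2}>0$. The closed convex hull of the $S$-orbit of the function $1$ in $L^2(G/P)$ therefore avoids $0$, and its point of least norm is $S$-invariant. But $L^2(G/P)$ is weakly contained in the regular representation, because $P$ is amenable. So $S$ is amenable, and an amenable group with property (T) is compact.
\end{proof}

\begin{cor}\label{cor:higher}
If $G$ is compactly generated and some $X_i$ is not a tree, then $\Pi$ is not injective.
\end{cor}

\begin{proof}
By properness, $S_i$ is a compact extension of the subgroup of $\Aut(X_i)$ generated by the root groups. This subgroup is noncompact. It is the image of a simply connected simple group of rank at least $2$ over a local field, so it has property (T) by \cite[Theorem 1.6.1]{BdHV}.
\end{proof}

\section{Spherical functions for products of trees and the canonical surjection}

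Let $T$ be a biregular tree with valencies $q+1,q'+1\ge3$, and put $\rho=\frac14\log qq'$. Let $o$ be a vertex of valency $q+1$ or, if $q=q'$, possibly the midpoint of an edge. For an end $\xi$, let $h_\xi$ be the Busemann function which vanishes at $o$ and increases towards $\xi$. For $\zeta\in\CC$ and $y\in\Aut(T)o$ put
\[
\phi_\zeta(y)=\int_{\partial T}e^{(\zeta+\rho)h_\xi(y)}\,d\xi ,
\]
where the probability measure is invariant under the stabiliser of $o$. This depends only on $d(o,y)$, so it defines an invariant kernel on $\Aut(T)o$. Let $Y_0$ be the orbit of $o$ under the type-preserving automorphisms.

\begin{lemma}\label{lem:tree}
\textnormal{(i)} We have $\phi_\zeta=\phi_{-\zeta}$. This function is bounded if $|\operatorname{Re}\zeta|\le\rho$, and otherwise it is unbounded on $Y_0$.

\textnormal{(ii)} If $\operatorname{Re}\zeta=0$, or if $|\operatorname{Re}\zeta|\le\rho$ and $e^{2\zeta}>0$, then $\phi_\zeta$ is positive definite on $\Aut(T)o$.

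\textnormal{(iii)} If $|\operatorname{Re}\zeta|=\rho$ and $e^{2\zeta}$ is not a positive number, then $\phi_\zeta$ is not positive definite on $Y_0$.
\end{lemma}

\begin{proof}
In either orbit, join the points at the minimal distance $\ell$. The result is the tree-like graph in which each vertex lies in $a$ cliques of size $b$. The triple $(a,b,\ell)$ is $(q+1,q'+1,2)$ for the vertices of one type, $(q+1,2,1)$ for all vertices of a regular tree, and $(2,q+1,1)$ for the midpoints. The function $\phi_\zeta$ is the normalised radial eigenfunction of the adjacency operator with eigenvalue
\[
\theta=b-2+2\sqrt{(a-1)(b-1)}\,\cosh(\ell\zeta).
\]
So $\phi_\zeta=\phi_{-\zeta}$, and H\"older's inequality gives $|\phi_\zeta|\le1$ for $|\operatorname{Re}\zeta|\le\rho$.

Let $\operatorname{Re}\zeta>\rho$. The value of $\phi_\zeta$ at graph distance $n$ is a linear combination of $e^{n\ell(\zeta-\rho)}$ and $e^{-n\ell(\zeta+\rho)}$. The first coefficient vanishes only if $e^{\ell(\zeta+\rho)}$ equals $1$ or $1-b$, which is impossible here. This proves (i).

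The kernel $\phi_\zeta$ is positive definite if and only if $\theta\in[-a,a(b-1)]$, see \cite[\S10]{voit}. Substituting the three triples gives (ii). In (iii), either $\theta$ is not real, or $o$ is a vertex and $\theta=q'-2-qq'$. The latter number is less than $-(q+1)$ because $(q-1)(q'-1)>0$.
\end{proof}

When all $X_i$ are trees, the direction space of $\bA$ is $\RR^k\times\RR^r$. We write $\eps_i$ for the translation by one edge of $X_i$. The group $W$ consists of all changes of sign of the $\eps_i$, and $\wW$ preserves $\RR^k$ and permutes the vectors $\pm\eps_i$. The image of $S_i$ in $\Aut(X_i)$ is closed, type-preserving and $2$-transitive on the ends, so $2\eps_i\in\Lambda$.

\begin{thm}\label{thm:main}
Let $(G,U)$ be a Gelfand pair with $G$ compactly generated, acting on $Z$ as in Theorem~\ref{thm:structure}. Consider the following conditions.

\textnormal{(a)} The canonical surjection $\Pi:C^*(L^1(G,U))\to p_0C^*(G)p_0$ is an isomorphism.

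\textnormal{(b)} Every $X_i$ is a tree, and $2\eps_i\in(1-w)\Lambda$ whenever $w\in\wW$ has a $(-1)$-eigenvector whose $\eps_i$-coordinate is nonzero.

Then \textnormal{(a)} implies \textnormal{(b)}. If $U$ is a maximal compact subgroup, the two conditions are equivalent.
\end{thm}

\begin{proof}
Compact subgroups fix points of $Z$, and the point stabilisers have bounded Haar measure. So $U$ lies in a maximal compact subgroup, and (a) passes to that subgroup. We may therefore assume that $U$ is maximal. By Corollary~\ref{cor:higher} we may also assume that all $X_i$ are trees. After conjugation, $U$ is the stabiliser of a point $o\in\bA$, which we take as the origin. Put $U^\circ=U\cap G^\circ$ and $Y=Go$.

\smallskip\noindent
\textbf{Step 1: double cosets.} Choose a regular $c$ with trivial stabiliser in $\wW$. The group $L_c$ commensurates $A$ and fixes the image of $c$. So $L_c=A$ and $P_c=B$, and Proposition~\ref{prop:levi} gives $G=UB$. Thus $Y=Bo$, and $U^\circ$ is transitive on $G^\circ/B=\prod_i\partial X_i$. In particular, each coordinate $o_i$ is a vertex, or a midpoint in a regular tree. The $U^\circ$-orbit of $y=(y_0,\dots,y_r)\in Z$ is determined by $y_0$ and the distances $d(o_i,y_i)$.

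Let $(\xi_i)$ be the ends fixed by $B$, and put
\[
h(y)=(y_0,h_{\xi_1}(y_1),\dots,h_{\xi_r}(y_r)).
\]
This is a retraction of $Z$ onto $\bA$, equivariant for the homomorphism $B\to\Lambda$. Hence $h(Y)=Y\cap\bA=\Lambda$. It follows that $\cN=(\cN\cap U)A$ and $U=U^\circ(\cN\cap U)$. Therefore
\[
U^\circ\backslash Y=W\backslash\Lambda,\qquad U\backslash Y=\wW\backslash\Lambda .
\]

\smallskip\noindent
\textbf{Step 2: spherical functions.} Write a homomorphism $\chi:\Lambda\to\CC^\times$ as $e^\zeta$, where $\zeta=(\zeta_0,\zeta_1,\dots,\zeta_r)$ is a complex linear form on $\bA$. Let $\rho=(0,\rho_1,\dots,\rho_r)$. For $y\in Y$ put
\begin{align*}
\Phi_\chi(y)&=\int_{U^\circ}e^{(\zeta+\rho)(h(uy))}\,du=e^{\zeta_0(y_0)}\prod_{i=1}^r\phi_{\zeta_i}(y_i),\\
\omega_\chi(y)&=\int_Ue^{(\zeta+\rho)(h(uy))}\,du=\frac1{|\wW|}\sum_{w\in\wW}\Phi_{w\chi}(y).
\end{align*}
Since $G^\circ=BU^\circ$ and $G=BU$, these are spherical functions for $(G^\circ,U^\circ)$ and $(G,U)$ respectively.

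For $\lambda\in\Lambda$, the function $\chi\mapsto\Phi_\chi(\lambda)$ is a $W$-invariant element of $\CC[\Lambda]$. The points of $W\lambda$ occur in it with positive coefficients, and all other points which occur are shorter than $\lambda$. By Step 1 and triangularity, integration against $\Phi_\chi$ and $\omega_\chi$ gives isomorphisms
\[
\h(G^\circ,U^\circ)\cong\CC[\Lambda]^W,\qquad\h(G,U)\cong\CC[\Lambda]^{\wW}.
\]
So every spherical function for $(G,U)$ is some $\omega_\chi$, and $\chi$ is unique up to $\wW$.

The product formula shows that $\overline{\omega_\chi(g^{-1})}=\omega_{\bar\chi^{-1}}(g)$. Write $\chi=\sigma e^\mu$ with $\sigma$ unitary and $\mu=\operatorname{Re}\zeta$. Then $\omega_\chi$ is $*$-spherical if and only if
\begin{equation}\label{eq:herm}
w\sigma=\sigma\quad\text{and}\quad w\mu=-\mu\qquad\text{for some }w\in\wW .
\end{equation}

\smallskip\noindent
\textbf{Step 3: passage to $\Phi_\chi$.} The functions $\Phi_{w\chi}$ are conjugate under $U$. So $\omega_\chi$ is bounded, or positive definite, whenever $\Phi_\chi$ is. Both converses hold. For boundedness, note that $\Phi_\chi$ is the convolution of $\omega_\chi|_{G^\circ}$ with a suitable element of $\h(G^\circ,U^\circ)$.

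Suppose that $\omega_\chi$ is positive definite. In the GNS representation of $\omega_\chi|_{G^\circ}$, the cyclic vector spans a finite-dimensional module over the commutative $*$-algebra $\h(G^\circ,U^\circ)$. It is therefore an orthogonal sum of eigenvectors, and $\omega_\chi|_{G^\circ}$ is a convex combination of positive definite spherical functions. By linear independence of characters, $\Phi_\chi$ is one of them.

Now restrict $\Phi_\chi$ to $\Lambda\cap\RR^k$ and to the orbits $S_io$, and use Lemma~\ref{lem:tree}(i). We find that $\omega_\chi$ is bounded if and only if
\begin{equation}\label{eq:bdd}
\mu_0=0\quad\text{and}\quad|\mu_i|\le\rho_i\quad\text{for }1\le i\le r .
\end{equation}

\smallskip\noindent
\textbf{Step 4: conclusion.} Assume (b), and let $\chi$ satisfy \eqref{eq:herm} and \eqref{eq:bdd}. If $\mu_i\ne0$, then $w$ has a $(-1)$-eigenvector with nonzero $\eps_i$-coordinate. So $2\eps_i\in(1-w)\Lambda$ and $\sigma(2\eps_i)=1$, that is, $e^{2\zeta_i}>0$. By Lemma~\ref{lem:tree}(ii), every factor in the product formula for $\Phi_\chi$ is positive definite. Hence so is $\omega_\chi$, and (a) follows from Theorem~\ref{thm:LP}.

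Assume that (b) fails for $w$ and $i$. Restrict the eigenvector to the cycle of $w$ through $i$, along which $\rho_j$ is constant, and rescale it. We obtain $\mu$ with $w\mu=-\mu$ such that $|\mu_j|=\rho_j$ on the cycle and all other coordinates vanish. Choose a unitary character $\sigma$ of $\Lambda/(1-w)\Lambda$ with $\sigma(2\eps_i)\ne1$, and put $\chi=\sigma e^\mu$. Then $\omega_\chi$ is bounded and $*$-spherical. By Lemma~\ref{lem:tree}(iii), $\Phi_\chi$ is not positive definite on $S_io$. So $\omega_\chi$ is not positive definite, and (a) fails.
\end{proof}

\begin{cor}\label{cor:k0}
Suppose that $k=0$. Then \textnormal{(b)} holds if and only if the $X_i$ are regular trees, $G$ permutes them through a group of odd order, and the subgroup preserving each $X_i$ is transitive on the vertices of their product.
\end{cor}

\begin{proof}
We may assume that the $X_i$ are trees, so that $2\ZZ^r\subset\Lambda\subset\ZZ^r$. The subgroup preserving each factor is $G^\circ=G^1A$. It is transitive on the vertices exactly when $\Lambda=\ZZ^r$, and the trees are then regular.

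Condition (b) for $w=-1$ gives $\Lambda=\ZZ^r$. Suppose that some $w$ has a cycle of even length on the factors. Multiplying by an element of $W$, we may assume that $w$ permutes the $\eps_j$ in this cycle without signs. Then $w$ has a $(-1)$-eigenvector supported on the cycle, while the sum of the coordinates over the cycle vanishes on $(1-w)\Lambda$. So (b) fails.

Conversely, suppose that $\Lambda=\ZZ^r$ and that the cycle of $w$ through $i$ has odd length $m$. If $w$ has an eigenvector as in (b), then $w^m\eps_i=-\eps_i$. Hence $2\eps_i=(1-w^m)\eps_i\in(1-w)\Lambda$.
\end{proof}

\begin{cor}
Let $G$ be the group of rational points of an isotropic almost simple algebraic group over a nonarchimedean local field, and let $(G,U)$ be a Gelfand pair. If $\Pi$ is injective, then $G$ has rank one and is transitive on the vertices of its Bruhat--Tits tree. The converse holds when $U$ is maximal compact.
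\end{cor}

\begin{proof}
In rank at least $2$ apply Theorem~\ref{thm:T}. In rank one, $Z$ is quasi-isometric to the Bruhat--Tits tree, so $k=0$ and $Z$ is a single tree. The two trees coincide, since each is recovered from the maximal compact subgroups of the closed group generated by all $C_g$. Now apply Corollary~\ref{cor:k0}.
\end{proof}

For instance, with the standard maximal compact subgroups, $\Pi$ is injective for $\mathrm{GL}_2(\mathbb Q_p)$, $\mathrm{PGL}_2(\mathbb Q_p)$ and $\mathrm{PGL}_2(\mathbb Q_p)\wr\ZZ/3$. It is not injective for $\mathrm{SL}_2(\mathbb Q_p)$ or $\mathrm{PGL}_2(\mathbb Q_p)\wr\ZZ/2$.

\begin{rem}\label{rem:nonmax}
Maximality of $U$ is needed for (b) to imply (a). Let $D$ be the automorphism group of a $4$-cycle with base vertex $v$, and let $o$ be the standard vertex of the tree of $\mathrm{PGL}_2(\mathbb Q_p)$. Put
\[
G=\{(g,f)\in\mathrm{PGL}_2(\mathbb Q_p)\times D:\ d(o,go)\equiv d(v,fv)\bmod2\}
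\]
and $U=\mathrm{PGL}_2(\ZZ_p)\times D_v$. This is a Gelfand pair satisfying (b). If $e^{2\zeta}=-p$, then $\phi_\zeta(go)\cos\bigl(\frac\pi2d(v,fv)\bigr)$ is a bounded spherical function. It vanishes at odd distances, so it is real and symmetric. By Lemma~\ref{lem:tree}(iii) it is not positive definite.
\end{rem}

\appendix
\section{Two lemmas on tidy subgroups}\label{app}

Here $G$ is any totally disconnected, locally compact, second countable group, and $g\in G$.

\begin{lemma}\label{lem:closing}
Put $g_k=g^{k!}$. Suppose that $x_k\to x$ and $g_k^{-1}x_kg_k\to y$ along a subsequence. Then $x\in P_g$ and $y\in P_{g^{-1}}$, and $x$ and $y$ have the same image in $\overline L_g$.
\end{lemma}

\begin{proof}
Take all limits along a free ultrafilter containing the subsequence. Let $E\le G\times G$ be the group of all pairs $(\lim x_k,\lim g_k^{-1}x_kg_k)$ for which both limits exist. Let $Q$ and $Q'$ be its two projections. Then $P_g\subset Q$ and $P_{g^{-1}}\subset Q'$. Let $V$ be tidy for $g$.

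\smallskip\noindent
\textbf{Claim 1:} $Q\cap V=V_+$, $Q'\cap V=V_-$ and $Q\cap V_{--}=V_0$.

Let $(x,y)\in E$ with $x\in V$. For almost all $k$ we have $x_k=b_ka_k$ with $b_k\in V_-$ and $a_k\in V_+$. The elements $g_k^{-1}b_kg_k$ stay in a compact subset of the closed group $V_{--}$, hence in $g^{-j}V_-g^j$ for a fixed $j$. So $\lim b_k\in V_0$ and $x\in V_+$. We note for later use that $y\in V_{--}$, because $\lim g_k^{-1}a_kg_k\in V_0$.

The second equality follows by symmetry. For the third, conjugate an element of $Q\cap V_{--}$ into $V_-$ by a power of $g$, and use the first.

\smallskip\noindent
\textbf{Claim 2:} $Q=P_g$ and $Q'=P_{g^{-1}}$.

Let $(x,y)\in E$. For almost all $k$,
\[
g_k^{-1}xg_k\in(g_k^{-1}Vg_k)\,yV\subset V_+V_{--}\,y\,V_-V_+ .
\]
So $g_k^{-1}xg_k\in V_+z_kV_+$ with $z_k=w_kyc_k$, where $w_k\in V_{--}$ and $c_k\in V_-$. Note that $z_k\in Q$.

Since $y\in Q'$, Claim 1 shows that $V_-\cap y^{-1}V_-y=Q'\cap V\cap y^{-1}Vy$ has finite index in $V_-$. Choose $k<l$ with $c_lc_k^{-1}\in y^{-1}V_-y$. Then $z_lz_k^{-1}\in V_{--}\cap Q=V_0$. With $x'=g_k^{-1}xg_k$ and $m=l!-k!$, this gives
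\[
g^{-m}x'g^m\in V_+x'V_+ .
\]
As $g^{-m}V_+g^m\subset V_+$, all the elements $g^{-jm}x'g^{jm}$ with $j\ge0$ lie in $V_+x'V_+$. So $x\in P_g$. The statement about $Q'$ is symmetric.

\smallskip
It remains to compare the images in $\overline L_g$. Let $\ell\in L_g$. For each tidy $V$, the coset $\ell V_0$ has a finite orbit under conjugation by $g$, so $g_k$ fixes it for large $k$. By (T3), $\lim g_k^{-1}\ell g_k\in\ell K_g$. Since $E$ also contains $C_g\times\{1\}$, we are reduced by (T1) to pairs $(1,y)\in E$. For these, the proof of Claim 1 gives $y\in V_0C_{g^{-1}}$ for every tidy $V$. By (T3), the image of $y$ in $\overline L_g$ is trivial.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $h\in L_g$, let $V$ be tidy for $g$, and put $a=hg^n$.

\textnormal{(i)} For all large $n$ we have $N_g\subset P_a$ and $V\cap P_a\subset(L_g\cap P_a)N_g$. Moreover, each $x\in N_g$ satisfies $a^{-j}xa^j\in V$ for large $j$.

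\textnormal{(ii)} For all multiples $n$ of some $n_0\ge1$, the groups $L_g\cap P_a$ and $L_g\cap P_h$ are conjugate in $L_g$.
\end{lemma}

\begin{proof}
(i) The conjugates $g^{-j}hg^j$, $j\in\ZZ$, form a bounded subset of $L_g$. So there is $m$ such that $h^{-1}N_g^jh\subset N_g^{j+m}$ and $hN_{g^{-1}}^jh^{-1}\subset N_{g^{-1}}^{j+m}$ for all $j$. For $n>m$ we obtain
\[
a^{-1}N_g^ja\subset N_g^{j-1},\qquad aN_{g^{-1}}^ja^{-1}\subset N_{g^{-1}}^{j-1}.
\]
The first inclusion gives both claims about $N_g$. The second gives $N_{g^{-1}}\cap P_a\subset K_g$.

By (T2), any $x\in V\cap P_a$ can be written as $x=y'\ell y$ with $y'\in N_{g^{-1}}$, $\ell\in L_g$ and $y\in N_g$. Then $y'\ell\in P_a\cap P_{g^{-1}}$. Projecting to $\overline L_g$ shows that $\ell\in P_a$. Hence $y'\in P_a$, and so $y'\in K_g$.

(ii) This adapts the shadowing argument of \cite[\S4]{CRW}. Let $J=J_-J_+$ be the preimage in $L_g$ of a subgroup of $\overline L_g$ which is tidy for $h$. Then $hJ_-h^{-1}\subset J_-$ and $JhJ=J_-hJ$. By (T3) we may choose $V$ with $V_0\subset J$. Choose $n_0$ so that conjugation by $g^{n_0}$ fixes the coset $hV_0$. If $n_0$ divides $n$, then $a^j=h_1\cdots h_jg^{nj}$ with $h_i=g^{n(i-1)}hg^{-n(i-1)}\in hJ$.

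We construct $t_j\in J_-$ such that $h_1\cdots h_i\in t_jh^iJ$ for all $i\le j$, starting with $t_1=1$. Given $t_j$, we have
\[
h_1\cdots h_{j+1}\in t_jh^jJhJ=t_jh^jJ_-hJ .
\]
So this product lies in $t_jh^jvhJ$ for some $v\in J_-$, and $t_{j+1}=t_jh^jvh^{-j}$ has the required property.

A limit point $t$ of $(t_j)$ satisfies $a^j\in th^jJg^{nj}$ for all $j$. The conjugates of a bounded subset of $L_g$ under all powers of $g$ form a bounded set. Hence an element $x\in L_g$ lies in $P_a$ if and only if $t^{-1}xt\in P_h$.
\end{proof}

\end{document}
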